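\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\dis}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator*{\mean}{mean}

\begin{document}

\title[Linear repetitivity up to rotation]{Unique ergodicity of Delone sets which are\\ linearly repetitive up to rotation}
\author{Claude}
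\date{Autonomous unpublished manuscript}

\begin{abstract}
Frettl\"oh and Richard proved that a Delone set has a uniquely ergodic hull if its patterns almost recur within linear distance after arbitrarily small rotations. We allow all rotations. For sets of finite local complexity with respect to the Euclidean group, we show that the translation action remains uniquely ergodic, in every dimension. Without finite local complexity this fails in every dimension greater than one. It holds again if, in addition, patterns of radius $t$ almost recur after small rotations within distance $t(\log t)^C$ for some $C$, and here $C$ cannot be replaced by any function tending to infinity.
\end{abstract}

\maketitle

\section{Repetitivity, Rotations and Invariant Measures}

The speed at which the patterns of a uniformly discrete set $P\subset\R^d$ recur has a strong bearing on their statistics. This can be expressed through the two \emph{hulls}
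\[
X_P:=\overline{\{P-x\,|\,x\in\R^d\}},\qquad Y_P:=\overline{\{gP\,|\,g\in E(d)\}}=O(d)X_P,
\]
where $E(d)=\R^d\rtimes O(d)$ is the group of Euclidean motions. Closures refer to the local rubber topology: two sets are close if, for some small $\eps$, every point of norm less than $1/\eps$ in either set lies within $\eps$ of the other set. The sets with a given positive lower bound on their distances form a compact metrisable space $\mathcal P$, on which $E(d)$ acts continuously.

Lagarias and Pleasants \cite{LP} showed that $(X_P,\R^d)$ is uniquely ergodic if each pattern of radius $t$ has a translate in each ball of radius $\mathcal O(t)$, see also \cite{DL}. They also treated marginally superlinear growth, and they gave a counterexample of growth $t(\log t)^{2/d}(\log\log\log t)^{4/d}$. Frettl\"oh and Richard \cite[Thms~5.4 and 5.6]{FR} proved unique ergodicity of $(X_P,\R^d)$ and $(Y_P,E(d))$ under \emph{almost linear wiggle--repetitivity}. There, for every $\eps>0$, copies are required within linear distance up to displacements of size $\eps$ and a rotation of size $\eps$. This covers the pinwheel tilings, first treated by Radin \cite{Ra}. The version without rotations has since been carried to groups of polynomial growth and to amenable groups \cite{BHP}, and discrepancy bounds have been added \cite{SS}. In all these results, the motions which produce the copies lie in the acting group or arbitrarily close to it.

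We ask whether the rotations have to be small. This is a natural question for tilings, where copies up to congruence are readily found, whereas their orientation is controlled in \cite[Thm~2.17]{FR} by means of a substitution with dense tile orientations. There is reason for doubt. The translation action resembles a compact group extension, with the orientation as fibre, and such extensions can be minimal without being uniquely ergodic \cite{Fu}. A linearly recurrent base does not prevent this, as it may have measurable eigenvalues which are not continuous \cite{BDM}. Frank and Sadun \cite{FS} describe a variant of the pinwheel tiling space whose ergodic measures break its rotational symmetry.

Our main result is Theorem~\ref{thm:main}: \emph{if $P$ is linearly repetitive with respect to $E(d)$, then $(X_P,\R^d)$ is minimal and uniquely ergodic}. Thus, for sets of finite local complexity (FLC) with respect to $E(d)$, the restriction on the rotations can be deleted from the theorem of Frettl\"oh and Richard. This admits new sets. In Proposition~\ref{prop:layers}, slightly rotated copies may be as far away as $t\exp(c\sqrt{\log t})$.

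We also determine what happens without FLC. Almost linear repetitivity with respect to $E(d)$ makes $(Y_P,E(d))$ uniquely ergodic, and all translation ergodic measures are rotated copies of each other (Proposition~\ref{prop:orbit}). There is only one on $X_P$ if slightly rotated copies occur within distance $t(\log t)^C$, where $C$ is arbitrary and may depend on $\eps$ (Theorem~\ref{thm:polylog}). This contains the theorem of \cite{FR}. It is sharp for all $d\ge2$: by Proposition~\ref{prop:needles}, it fails for every exponent which tends to infinity with $t$.

The proof of the main result uses that orientations are tied to the geometry of the set. We deform $P$ so that its patterns become aligned with a smallest possible subgroup of $O(d)$, and we show that the deformation is asymptotically linear. Several ideas are borrowed. Local symmetries are studied by the commutator method for Bieberbach's theorem, compare \cite{Bu}. The deformation is built as in the Ehresmann--Thurston holonomy principle \cite{Th}, and it is a rotational relative of the shape changes in \cite{CS,Ke}. It is controlled by the rigidity estimate of John \cite{Jo} and of Friesecke, James and M\"uller \cite{FJM}.

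Section~\ref{sec:ex} contains the definitions and the two examples. Section~\ref{sec:almost} treats general point sets. Sections~\ref{sec:tame} and~\ref{sec:def} describe the local symmetries and the orientations in a linearly repetitive set, and Section~\ref{sec:main} draws the dynamical conclusions.

\section{Point Sets with Slowly Turning Patterns}\label{sec:ex}

Throughout, $P\in\mathcal P$ is non-empty. We write $B_t(x)$ for open balls, $B_t=B_t(0)$, and $(P)_\eps$ for the open $\eps$-neighbourhood of $P$. The linear part of $g\in E(d)$ is $\bar g$. For matrices, $\|\cdot\|$ is the operator norm and $|\cdot|$ the Hilbert--Schmidt norm. A motion $g$ is an \emph{$\eps$-match} on a ball $B$ if
\[
g(P\cap B)\subseteq (P)_\eps\quad\text{and}\quad P\cap gB\subseteq (gP)_\eps,
\]
and an \emph{exact match} on $B$ if $g(P\cap B)=P\cap gB$.

\begin{definition}
\begin{itemize}
\item[i)] $P$ is \emph{almost linearly repetitive w.r.t.~$E(d)$}, if for every $\eps>0$ there is $L$ such that for all $t\ge1$ and all $x,y$ some $\eps$-match on $B_t(x)$ maps $B_t(x)$ into $B_{Lt}(y)$.
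\item[ii)] $P$ is \emph{linearly repetitive w.r.t.~$E(d)$}, if this holds with exact matches, for some $L$.
\item[iii)] The \emph{wiggle function} $R(t,\eps)$ is the infimum of all $R$ such that for all $x,y$ some $\eps$-match $g$ on $B_t(x)$ with $\|\bar g-I\|\le\eps$ maps $B_t(x)$ into $B_R(y)$.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:flc}
(i) Almost linear wiggle--repetitivity \cite[Def~5.1]{FR} means that $R(t,\eps)=\mathcal O(t)$ for every $\eps$. It implies i), and i) implies that $P$ is a Delone set.

(ii) $P$ has \emph{FLC w.r.t.~$E(d)$} if for every $t$ the sets $P\cap B_t(x)$ fall into finitely many congruence classes. Property ii) is equivalent to i) together with FLC. For the less obvious direction, choose $t_0$ such that every ball of radius $t_0$ contains $d+1$ affinely independent points of $P$. Only finitely many distances below $10t_0$ occur in $P$. Hence, for small $\eps$, the correspondence of points given by an $\eps$-match $g$ on $B_t(x)$ preserves distances below $9t_0$. On each ball of radius $2t_0$ it is induced by a unique motion, and these motions agree for neighbouring balls. We obtain an exact match $g'$ on $B_{t-c}(x)$ with $|g'x-gx|\le c$, where $c$ depends on $t_0$ only.
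\end{remark}

The first example is a pinwheel tiling with a compass needle in each tile. The needles drift in the manner of Furstenberg's skew products \cite{Fu}.

\begin{proposition}\label{prop:needles}
Let $d\ge2$ and $\omega(t)\to\infty$ as $t\to\infty$. There is a Delone set $P\subset\R^d$, almost linearly repetitive w.r.t.~$E(d)$, such that $R(t,\eps)\le t(\log t)^{\omega(t)}$ for every $\eps>0$ and all large $t$, and such that $(X_P,\R^d)$ is not uniquely ergodic.
\end{proposition}

\begin{proof}
It suffices to treat $d=2$, as we may multiply by $\Z^{d-2}$. We may assume that $\omega\ge1$ is non-decreasing, and we put $\theta_j:=\max\{j^{-1/2},\omega(j/2)^{-1/2}\}$.

Pinwheel tiles are right triangles with legs $1$ and $2$, and the inflation factor is $\lambda=\sqrt5$. The tiling space is compact, rotation invariant and minimal under translations \cite{Ra}, \cite[Thm~6.3]{FR}. Hence for every $\eps>0$ there is $C_\eps\ge1$ such that the following holds in every pinwheel tiling.
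\begin{itemize}
\item[(P)] For every $x$, every angle $\varphi$ and every ball $B$ of radius $C_\eps$, some orientation preserving motion with angle within $\eps$ of $\varphi$ maps the tiles meeting $B_1(x)$ onto tiles contained in $B$.
\end{itemize}
Fix $\ell_0\ge4$ such that each supertile of order at least $\ell_0$ has two tiles at distance at least $1$ from its boundary. Let $\ell_j:=\ell_0+\lceil2\log_5j\rceil$, $n_1:=0$ and $n_{j+1}:=n_j+\ell_j$. In the supertile of order $n_{j+1}$ select two supertiles of order $n_j$ at distance at least $\lambda^{n_j}$ from the boundary, and \emph{mark} one of them. Nesting along the unmarked ones yields a tiling of the plane with a hierarchy of supertiles. Let $E_j$ be the union of its marked supertiles of order $n_j$. Every tile lies in only finitely many $E_j$, so
\[
\beta_j:=\sum_{i\ge j}\theta_i1_{E_i}
\]
is a function on tiles, constant on supertiles of order $n_j$. For each tile $\tau$, with incentre $c_\tau\in\mathbb C$, let $P$ contain the \emph{needle} $\{c_\tau,\,c_\tau+\frac1{10}e^{\mathrm i\beta_1(\tau)}\}$. By descending through marked or unmarked supertiles we see:
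\begin{itemize}
\item[(D)] If $\theta_j+\dots+\theta_{m-1}\ge2\pi$, then every supertile of order $n_m$ contains one of order $n_j$ on which $\beta_j$ is within $\theta_j$ of any prescribed angle modulo $2\pi$.
\end{itemize}
Since $\sum_i5^{-\ell_i}<1/100$, we have $\beta_1=\beta_j$ on $99\%$ of the tiles of any supertile of order $n_j$. By (D), there are arbitrarily large supertiles in which $99\%$ of the needles are nearly horizontal, and others in which $99\%$ are nearly vertical. Points of different needles have distance above $1/2$, so a smoothed count of nearly horizontal needles near the origin is a continuous function on $X_P$. Its averages do not converge uniformly to a constant, which excludes unique ergodicity.

Now fix $\eps$, let $t$ be large, and let $\lambda^{n-1}<t\le\lambda^n$ and $n_j\le n<n_{j+1}$. On the tiles meeting a ball of radius $C_\eps\lambda^n$, the function $\beta_j$ varies by at most $3\theta_j$. Indeed, for $j+2\le i<i'$ the set $E_i$ has distance at least $\lambda^{n_i}>2C_\eps\lambda^n$ from $\partial E_{i'}$, so at most one term with $i\ge j+2$ is non-constant.

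Take any $x$ and any ball $B$ of radius $C_\eps\lambda^n$. Let $b,b'$ be values of $\beta_j$ on tiles meeting $B_t(x)$ and $B$, respectively, and let $\varphi$ be within $3\theta_j$ of $b'-b$ modulo $2\pi$. Apply (P) to the tiling by supertiles of order $n$. The resulting motion preserves $\beta_1-\beta_j$, which depends only on the position of a tile in its supertile of order $n$. Hence it maps needles to needles up to an angle $\eps+9\theta_j$, and it is an $\eps$-match on $B_t(x)$. This shows almost linear repetitivity.

We may take $\varphi=0$ if $B$ lies in a supertile of order $n_{j+2}$ on which $\beta_{j+2}$ is within $\theta_j$ of $b$. Put $m:=j+2+\lceil2\pi/\theta_{2j}\rceil\le2j$. By (D), every ball of radius $3\lambda^{n_m}$ contains such a ball $B$. As $j\le\log t$, we have
\[
n_m-n\le(m-j)\ell_{2j}=\mathcal O\big(\sqrt{\omega(t)}\,\log\log t\big),
\]
and the bound on $R(t,\eps)$ follows.
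\end{proof}

The second example consists of twisted layers, as do the Schmitt--Conway--Danzer tilings, compare \cite{BF}. Here the twist is commensurate and accumulates slowly.

\begin{proposition}\label{prop:layers}
There are a set $P\subset\R^3$, linearly repetitive w.r.t.~$E(3)$, and $\eps,c>0$ such that $R(t,\eps)\ge t\exp(c\sqrt{\log t})$ for arbitrarily large $t$.
\end{proposition}

\begin{proof}
Let $e^{\mathrm i\alpha}=(3+4\mathrm i)/5$, so that $\alpha/\pi$ is irrational. We first choose pairs $(u_k,v_k)$ of positive integers. At each step the pair either stays fixed, or one entry is added to or subtracted from the other. The pair rests at $(1,2)$, apart from the following excursions. Let $D$ run through a sequence of continued fraction denominators of $\alpha/2\pi$, each at least twice the previous one and larger than $2$, and let $D'$ be the denominator immediately preceding $D$ in the expansion. Starting at $k=D^2$, pass to $(D',D)$ by reversing Euclid's algorithm, stay for $D$ steps, and return. This takes at most $3D$ steps, with entries at most $D$. Thus $\sum_{k<n}\max\{u_k,v_k\}\le6n$. During the stay, $\alpha u_k$ and $\alpha v_k$ are within $2\pi/D$ of $2\pi\Z$.

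Let $\lambda:=5^{648}$, and let $\Omega$ be the concatenation of all $25$ words of length two over $\{0,\pm1,\pm2\}$. Define substitutions of length $\lambda$ by
\[
\tau_k(i):=0^{\lambda-54}\,1\,(-1)\,\Omega\,i\,i'.
\]
The last letters $i'$, depending on $k$, can be chosen so that the \emph{words of order $k$}, $\tau_0\cdots\tau_{k-1}(i)$, have letter sums $0,\pm u_k,\pm v_k$ for $i=0,\pm1,\pm2$. By compactness, some sequence $(s_m)_{m\in\Z}$ lies in the image of $\tau_0\cdots\tau_{k-1}$ for all $k$. Each $\tau_k$ is injective, and $0^{\lambda-54}1$ occurs in a concatenation of its images only at the start of an image. Hence words of order $n$ occur in $(s_m)$ only at multiples of $\lambda^n$. Put $\psi(0):=0$, $\psi(m+1):=\psi(m)+s_m$ and
\[
P:=\bigcup_{m\in\Z}e^{\mathrm i\alpha\psi(m)}\Z[\mathrm i]\times\{m\}\subset\mathbb C\times\R .
\]
Along two consecutive words of order $n\ge1$, the function $\psi$ stays within $2\cdot54\cdot6n=648n$ of its initial value. The corresponding layers therefore have a common square lattice of periods of spacing $\lambda^n$. Moreover, the two words occur consecutively in every word of order $n+1$. Combining a screw motion with such a period shows that $P$ is linearly repetitive w.r.t.~$E(3)$.

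Let $n\le D^2+D$ be the first index of a stay, $t:=\lambda^n$ and $p:=\lfloor D/10^5\rfloor$. Along two consecutive words of order $n+p$, the values of $\alpha\psi$ at multiples of $\lambda^n$ stay within $108p\cdot2\pi/D<1/100$ of the initial value modulo $2\pi$. For $m_1\in\lambda^n\Z$, consider an $\eps$-match $g$ on $B_t((0,m_1+t/2))$ with $\|\bar g-I\|\le\eps$. It changes difference vectors of length one by at most $3\eps$. If $\eps$ is a small absolute constant, it therefore shifts the indices of the layers $m_1\le m\le m_1+t$ by a fixed $m'$, and $\alpha\psi(m+m')=\alpha\psi(m)+\mathcal O(\eps)$ modulo $\pi/2$. Since $0,\pm\alpha,\pm2\alpha$ are distinct modulo $\pi/2$, the letters are preserved, and so $m'\in\lambda^n\Z$.

As $u_k=1$ for some $k>n$, there are $m_1,m_2\in\lambda^n\Z$ with $\psi(m_2)=\psi(m_1)+1$. If both associated balls were matched in this way into one ball of radius $\lambda^{n+p}/2$, then $\alpha=0.927\ldots$ would be within $1/50+\mathcal O(\eps)$ of a multiple of $\pi/2$. Hence $R(t,\eps)\ge t\lambda^p/2$, which proves the claim.
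\end{proof}

\section{Almost Linear Repetitivity and Invariant Measures}\label{sec:almost}

In this section $P$ is almost linearly repetitive w.r.t.~$E(d)$. Choose a dense sequence $(\varphi_k)_{k\ge1}$ in the unit ball of $C(\mathcal P,\R)$ and define, for signed measures $\nu$ on $\mathcal P$,
\[
\|\nu\|^2:=\sum_k2^{-k}\int_{O(d)}\nu(\varphi_k\circ A)^2\,\mathrm dA,
\]
with $\mathrm dA$ the normalised Haar measure. This is an $O(d)$-invariant inner product norm. On probability measures it is at most $1$ and generates the weak topology. We consider the empirical measures
\[
\nu_B:=\frac1{\vol(B)}\int_B\delta_{P-x}\,\mathrm dx,\qquad\nu_t(x):=\nu_{B_t(x)} .
\]
If $g$ is an $\eps$-match on $B$, then $P-gy$ is close to $gP-gy=\bar g(P-y)$ for all $y\in B$ away from the boundary. By uniform continuity, for every $\kappa>0$ there is $\eps>0$ such that for all large $t$
\begin{equation}\label{eq:match}
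\|\nu_t(gx)-\bar g\nu_t(x)\|\le\kappa\quad\text{whenever $g$ is an $\eps$-match on $B_t(x)$.}
\end{equation}
If $\mu$ is an ergodic measure of $(X_P,\R^d)$, then approximating a generic point by translates of $P$ gives
\begin{equation}\label{eq:generic}
\lim_{t\to\infty}\inf_x\|\nu_t(x)-\mu\|=0 .
\end{equation}
Let $\Phi_n$ be the supremum of $\|\nu_Q\|^2$ over all dyadic cubes $Q$ of side $2^n$. If $Q'$ runs through the dyadic subcubes of $Q$ of a given size, then
\begin{equation}\label{eq:var}
\|\nu_Q\|^2=\mean_{Q'}\|\nu_{Q'}\|^2-\mean_{Q'}\|\nu_{Q'}-\nu_Q\|^2 .
\end{equation}
Hence $\Phi_n\in[0,1]$ is non-increasing. The next lemma is a quadratic version of the box argument in \cite{LP,DL}.

\begin{lemma}\label{lem:drop}
For every $\kappa>0$ there are $k\in\mathbb N$ and $c>0$ such that the following holds for $k\le m\le n$. If some ball of radius $2^n$ contains balls $B,B'$ of radii at least $2^m$ with $\|\nu_B-\nu_{B'}\|\ge\kappa$, then
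\[
\Phi_{n+k}\le\Phi_{m-k}-c\,2^{-d(n-m)} .
\]
\end{lemma}

\begin{proof}
Take $\eps$ as in \eqref{eq:match} for $\kappa/8$, and let $k$ be large. Given a dyadic cube $Q$ of side $2^{n+k}$, some $\eps$-match $g$ on the ball of radius $2^n$ maps it into $Q$. Since $\bar g$ preserves the norm, $\|\nu_{gB}-\nu_{gB'}\|\ge3\kappa/4$. Each of these two measures is within $\kappa/8$ of the mean of $\nu_{Q'}$ over the dyadic cubes $Q'$ of side $2^{m-k}$ inside the respective ball. Hence one of these cubes satisfies $\|\nu_{Q'}-\nu_Q\|\ge\kappa/4$, and \eqref{eq:var} gives the claim with $c=(\kappa/4)^22^{-2dk}$.
\end{proof}

Since $(\Phi_n)$ converges, the lemma implies that for every $C>0$
\begin{equation}\label{eq:slow}
\lim_{t\to\infty}\ \sup_{|x-y|\le Ct}\|\nu_t(x)-\nu_t(y)\|=0 .
\end{equation}

\begin{proposition}\label{prop:orbit}
Let $P$ be almost linearly repetitive w.r.t.~$E(d)$. Then
\begin{itemize}
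\item[i)] $(X_P,\R^d)$ is minimal,
\item[ii)] the ergodic measures of $(Y_P,\R^d)$ form a single $O(d)$-orbit,
\item[iii)] $(Y_P,E(d))$ is uniquely ergodic.
\end{itemize}
\end{proposition}

\begin{remark}
In iii) the acting group is the one which produces the copies. This part is close to the results of \cite{BHP} on Delone sets in groups of polynomial growth.
\end{remark}

\begin{proof}
i). The system $(Y_P,E(d))$ is minimal \cite[Thm~3.11]{FR}. If $X\subseteq Y_P$ is $\R^d$-minimal, then $O(d)X$ is closed and $E(d)$-invariant, so it equals $Y_P$. Thus $P$ lies in one of the minimal sets $AX$.

ii). Let $\mu$ be ergodic on $X_P$ and choose $x_t$ with $\nu_t(x_t)\to\mu$. Match an arbitrary ball $B_t(x)$ into $B_{Lt}(x_t)$. Then \eqref{eq:match} and \eqref{eq:slow} show that
\begin{equation}\label{eq:orbit}
\lim_{t\to\infty}\sup_x\,\dist(\nu_t(x),O(d)\mu)=0 .
\end{equation}
By \eqref{eq:generic}, all ergodic measures on $X_P$ lie in $O(d)\mu$. An ergodic measure on $Y_P$ has a generic point in some $AX_P$, and is then carried by that set.

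iii). An $E(d)$-invariant probability measure is a mixture of the measures in ii) and equals its own average over $O(d)$. So it is $\int A\mu\,\mathrm dA$.
\end{proof}

\begin{theorem}\label{thm:polylog}
Let $P$ be almost linearly repetitive w.r.t.~$E(d)$. Assume that for every $\eps>0$ there is $C$ such that $R(t,\eps)=\mathcal O(t(\log t)^C)$. Then $(X_P,\R^d)$ is minimal and uniquely ergodic.
\end{theorem}

\begin{remark}
The first hypothesis cannot be omitted, by the counterexample in \cite{LP}. For $d\ge2$ the second one is sharp in the sense of Proposition~\ref{prop:needles}. For $d=1$ it is not needed: the orbit in \eqref{eq:orbit} is then finite, and $\nu_t(x)$ is continuous in $x$.
\end{remark}

\begin{proof}
Suppose that $\mu\ne\mu'$ are ergodic, and put $\kappa:=\|\mu-\mu'\|/5$. By \eqref{eq:match} and continuity of the $O(d)$-action, there is $\eps$ such that, for large $t$, every $\eps$-match $g$ on $B_t(x)$ with $\|\bar g-I\|\le\eps$ satisfies $\|\nu_t(gx)-\nu_t(x)\|\le\kappa$. Choose $C\in\mathbb N$ with $R(2^m,\eps)<2^mm^C$ for large $m$. For all large $m$, \eqref{eq:generic} then yields points $x,x'$ of norm at most $2^mm^C$ with
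\[
\|\nu_{2^m}(x)-\nu_{2^m}(x')\|\ge2\kappa .
\]
Let $J:=2dC$, $\ell:=\lceil(\log_2m)/(2d)\rceil$ and $t_j:=2^{m+j\ell}$. Since $t_J\ge2^mm^C$, we have $\|\nu_{t_J}(x)-\nu_{t_J}(x')\|\le\kappa$ by \eqref{eq:slow}. Hence $\|\nu_{t_j}(y)-\nu_{t_{j+1}}(y)\|\ge\kappa/(2J)$ for some $j<J$ and some $y\in\{x,x'\}$. Lemma~\ref{lem:drop} and monotonicity give
\[
\Phi_{m+J\ell+k}\le\Phi_{m-k}-c\,2^{-d\ell}\le\Phi_{m-k}-c\,2^{-d}m^{-1/2},
\]
with $k,c$ independent of $m$. The interval $[N,2N]$ contains at least $c'N/\log N$ disjoint intervals $[m-k,m+J\ell+k]$, for some $c'>0$. Thus $\Phi_N-\Phi_{2N}\to\infty$, which is absurd.
\end{proof}

\section{Local Symmetries at Tame Scales}\label{sec:tame}

In this section and the next, $P$ is linearly repetitive w.r.t.~$E(d)$, with an integer constant $L\ge2$. We put $T:=3L$ and $K:=40L^2T$. The largest ball about $x$ on which $g$ is an exact match has radius
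\[
\varrho(g,x):=\dist(x,P\,\triangle\,g^{-1}P)\in[0,\infty].
\]
We will use without comment that $\varrho(g,\cdot)$ is $1$-Lipschitz and that
\[
\varrho(g^{-1},gx)=\varrho(g,x),\qquad\varrho(gh,x)\ge\min\{\varrho(g,hx),\varrho(h,x)\}.
\]
Take $t_0\ge1$ as in Remark~\ref{rem:flc}. A motion is determined by the images of $d+1$ affinely independent points, so
\begin{equation}\label{eq:count}
\#\{g\,|\,\varrho(g,x)\ge t_0,\ |gx|\le R\}\le C(R+1)^d
\end{equation}
for all $x$ and $R$. We study the set of \emph{local symmetries at scale $r$},
\[
S_r:=\{h\in E(d)\,|\,\varrho(h,z)\ge r\text{ for some $z$ with }|z|,|hz|\le Tr\}.
\]
It contains the identity and is closed under inversion. It is finite for $r\ge2t_0$, and $|h0|\le2Tr$ for $h\in S_r$. Its size need not be bounded in $r$, because of local periods. We can control these at scales where patterns have few extensions.

\begin{definition}
Let $M\in\mathbb N$. A number $r\ge8Lt_0$ is \emph{$M$-tame} if $g^{-1}P\cap B_{5Tr}$ takes at most $M$ values as $g$ runs through all motions with $\varrho(g,z)\ge r/4$ for some $|z|\le Tr$.
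\end{definition}

\begin{lemma}\label{lem:tame}
For some $M$ there are $M$-tame numbers $s_1,s_2,\ldots$ with $s_{j+1}\ge Ks_j$ and $\log s_j=\mathcal O(j)$.
\end{lemma}

\begin{proof}
For $t\ge t_0$ consider the lower frequency
\[
\fr(x,t):=\liminf_{R\to\infty}R^{-d}\,\#\{g\,|\,\varrho(g,x)\ge t,\ |g0|\le R\}.
\]
It is non-increasing in $t$, and $ct^{-d}\le\fr(x,t)\le C$ by repetitivity and \eqref{eq:count}. Multiplying a set of motions on the right by a fixed motion does not change such a lower limit. Using an exact match which maps $B_t(y)$ into $B_{Lt}(x)$, we get $\fr(x,Lt)\le\fr(y,t)$ for all $x,y$.

Fix $|z|\le Tr$. Let $g_1,\dots,g_p$ satisfy $\varrho(g_i,z)\ge r/8$, with distinct sets $g_i^{-1}P\cap B_{5Tr}$. The sets
\[
\{g\,|\,g^{-1}P\cap B_{5Tr}=g_i^{-1}P\cap B_{5Tr}\}=\{k\,|\,\varrho(k,g_i0)\ge5Tr\}\,g_i
\]
are disjoint, and their elements satisfy $\varrho(g,z)\ge r/8$. Hence
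\[
p\le\frac{\fr(0,r/(8L))}{\fr(0,5LTr)}=:p(r).
\]
The closed ball of radius $Tr$ has an $(r/8)$-dense subset of cardinality $N_0=N_0(d,T)$, so at most $N_0p(r)$ values occur in the definition of tameness. The numbers $p(K^n)$ are at least $1$, and their product over $n_0\le n\le N$ telescopes and is $\mathcal O(K^{dN})$. Thus at most $N/2+\mathcal O(1)$ of them exceed $K^{2d}$, and $M:=N_0K^{2d}$ will do.
\end{proof}

We fix this $M$, speak of \emph{tame} numbers, and put $q:=M!$. Vectors are identified with translations.

\begin{proposition}\label{prop:structure}
There is $N$ such that for every tame $r$ there are a linear subspace $W\subseteq\R^d$, possibly zero, and a lattice $\Lambda$ of full rank in $W$ with the following properties.
\begin{itemize}
\item[i)] $q\bar h\Lambda\subseteq\Lambda$ for all $h\in S_r$. In particular, $\bar hW=W$.
\item[ii)] $S_r$ is contained in at most $N$ cosets $Wh$.
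\end{itemize}
\end{proposition}

\begin{proof}
Rescale so that $r=1$, and write $S=S_r$. Let $\dis a:=\sup_{|y|\le10T}|ay-y|$ and $[a,b]:=a^{-1}b^{-1}ab$. The function $\dis\cdot$ is subadditive and inversion invariant. We have $\|\bar a-I\|\le\dis a/(10T)$, and thus $\dis{hah^{-1}}\le2\dis a$ for $h\in S$. The identity
\begin{equation}\label{eq:comm}
aby-bay=(\bar a-I)(by-y)-(\bar b-I)(ay-y)
\end{equation}
shows that $\dis{[a,b]}\le\dis a\dis b$. Consider the finite sets
\[
\cA(\delta):=\{a\,|\,\dis a\le\delta,\ \varrho(a,0)\ge3T\}.
\]

\emph{Step 1: powers of small symmetries extend.} We claim that
\begin{equation}\label{eq:extend}
\dis b\le\tfrac1{4q},\quad\varrho(b,z)\ge\tfrac12\text{ for some }|z|\le T\quad\Longrightarrow\quad b^q\in\cA(q\dis b).
\end{equation}
Indeed, $\varrho(b^j,z)\ge1/4$ for $0\le j\le M$. By tameness, $b^{-i}P$ and $b^{-j}P$ agree on $B_{5T}$ for some $0\le i<j\le M$. This means $\varrho(b^{j-i},b^i0)\ge5T$. As $j-i$ divides $q$, we get $\varrho(b^q,0)\ge5T-1$.

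If $h\in S$, with $z$ as in the definition of $S$, and if $\varrho(a,0)\ge2T$, then $\varrho(hah^{-1},hz)\ge1-\dis a$. So \eqref{eq:extend} gives
\begin{equation}\label{eq:conj}
\dis a\le\tfrac1{8q},\quad\varrho(a,0)\ge2T,\quad h\in S\quad\Longrightarrow\quad ha^qh^{-1}\in\cA(2q\dis a).
\end{equation}

\emph{Step 2: for $\delta_1:=(2q)^{-2d-4}$, the set $\cA(\delta_1)$ consists of translations.} Otherwise choose $a\in\cA(\delta_1)$ with $\theta:=\|\bar a-I\|$ positive and minimal. Let
\[
\mathcal C:=\{ha^{q^j}h^{-1}\,|\,0\le j\le d+1,\ h\in S^j\},
\]
where $S^j$ is the set of $j$-fold products. By \eqref{eq:conj}, $\mathcal C\subseteq\cA((2q)^{-d-3})$. We show that any $b,c\in\mathcal C$ commute.

By \eqref{eq:extend}, $[b,c]^q\in\cA(\delta_1)$. Its linear part is within $2q(q^{d+1}\theta)^2<\theta$ of $I$, so it equals $I$. The linear part of $[b,c]$ is within $1/q$ of $I$, so it equals $I$ as well. Thus $[b,c]$ is a translation $w$, and $qw\in\cA(\delta_1)$. For any translation $v\in\cA(\delta_1)$, the element $[b,v]^q$ is the translation $q(I-\bar b^{-1})v$. It has length at most $|v|/2$ and lies in $\cA(\delta_1)$ by \eqref{eq:extend}. Since this set is finite, some power of $I-\bar b^{-1}$ annihilates $w$. As $\bar b$ is orthogonal, $\bar bw=w$. Likewise $\bar cw=w$. Therefore $bcy-cby=\bar c\bar bw=w$, and by \eqref{eq:comm} this vector is orthogonal to $w$. Hence $w=0$.

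For a motion $b$, let $Z(b)$ be the set on which $|by-y|$ is minimal. It equals $\{y\,|\,by-y\in\Fix(\bar b)\}$ and is an affine subspace parallel to $\Fix(\bar b)$. We have $Z(a)\subseteq Z(a^{q^j})$, with equality for $j\le d+1$, because $q^j\theta<1$ implies that the dimensions agree. The set $Z(b)$ meets every non-empty $b$-invariant affine subspace, since the orthogonal projection onto that subspace commutes with $b$ and does not increase distances. Also, $Z(b)$ is invariant under all motions commuting with $b$. By induction, the sets $Z(b)$ with $b\in\mathcal C$ have a common point. So the affine subspaces
\[
Z_j:=\bigcap_{h\in S^j}hZ(a)\qquad(0\le j\le d+1)
\]
are non-empty and proper, and they decrease. Hence $Z_j=Z_{j+1}=\bigcap_{h\in S}hZ_j$ for some $j$, and all $h\in S$ preserve $Z_j$. Choose $y$ with $|y|=2L$ and $\dist(y,Z_j)=\dist(0,Z_j)+2L$. Repetitivity provides $h$ with $\varrho(h,0)\ge1$ and $|h0-y|\le L$. Then $h\in S$ and $\dist(h0,Z_j)>\dist(0,Z_j)$, a contradiction.

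\emph{Step 3: the lattice.} Among the numbers $(2qd)^{-j}\delta_1$ with $1\le j\le d+1$, there is $\delta$ such that $\cA(\delta)$ and $\cA(\delta')$ span the same subspace $W$, where $\delta':=2qd\delta$. Let $\Lambda$ be the group generated by $\cA(\delta')$. By the Steinitz lemma \cite{GS}, finitely many vectors in $\R^d$ of length at most $\delta'$ and with sum zero can be ordered so that all partial sums have length at most $d\delta'$. Hence any $v\in\Lambda$ with $|v|\le\delta'$ is a sum of elements of $\pm\cA(\delta')$ whose partial sums have length at most $(d+1)\delta'$. It follows that $\varrho(v,0)\ge3T-(d+2)\delta'\ge2T$. There are only finitely many such $v$, so $\Lambda$ is a lattice in $W$.

As $\cA(\delta)$ contains a basis of $W$, the lattice is generated by its elements $v$ of length at most $d\delta$. For these, \eqref{eq:conj} gives $q\bar hv\in\cA(\delta')\subseteq\Lambda$. This proves i).

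\emph{Step 4: the cosets.} Partition the compact set $\{h\,|\,|h0|\le2T\}$ into boundedly many cells within which $\dis{h'h^{-1}}\le\delta$. Subdivide the part of $S$ in each cell into at most $M$ classes according to $h^{-1}P\cap B_{5T}$. For $h,h'$ in one class we have $\varrho(h'h^{-1},h0)\ge5T$, and hence $h'h^{-1}\in\cA(\delta)\subseteq W$. This proves ii).
\end{proof}

\section{Deformations and the Orientation Group}\label{sec:def}

For tame $r$, the set $\bar S_r\subset O(d)$ of linear parts has at most $N$ elements. If $r_i\to\infty$ are tame and $\bar S_{r_i}$ converges in the Hausdorff metric, we call the closed group generated by the limit a \emph{limit group}. Limit groups exist by compactness. We fix a limit group $H$ of least dimension and, subject to this, with the least number of components. Then
\begin{equation}\label{eq:minimal}
\text{no limit group is conjugate to a proper closed subgroup of $H$.}
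\end{equation}
The group $H$ is defined by nearby copies of patterns, at certain scales only. We show that it governs all copies of large patterns.

\begin{theorem}\label{thm:orient}
There are $C,\alpha>0$ such that $\dist(\bar g,H)\le Ct^{-\alpha}$ whenever $g$ is an exact match on some ball of radius $t$.
\end{theorem}

\begin{remark}
No bound is imposed on the distance between the ball and its image. Thus orientations cannot drift away from $H$ through many small steps on different scales, as the needles in Proposition~\ref{prop:needles} do.
\end{remark}

The proof needs three lemmas. We first move the local symmetries into $\R^d\rtimes H$, keeping their relations.

\begin{lemma}\label{lem:sigma}
For every $\eta>0$ there are a tame $r$ and a map $\sigma:S_r\to\R^d\rtimes H$ such that
\begin{itemize}
\item[i)] $\sigma(hh')=\sigma(h)\sigma(h')$ whenever $h,h',hh'\in S_r$,
\item[ii)] $|\sigma(h)y-hy|\le\eta r$ for all $h\in S_r$ and $|y|\le Tr$.
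\end{itemize}
\end{lemma}

\begin{proof}
Take tame $r_i$ which define $H$, and let $S^{(i)}$ be $S_{r_i}$ rescaled to $r_i=1$. Let $W_i$ be as in Proposition~\ref{prop:structure}, and let $h_{i,1},\dots,h_{i,n}\in S^{(i)}$ represent the distinct cosets of $W_i$ which meet $S^{(i)}$. Along a subsequence, $n$ is constant, $W_i\to W$ and $h_{i,j}\to h_j$. Then $\bar h_j\in H$. We are free to conjugate $S^{(i)}$ by orthogonal maps tending to $I$, so we may assume that $W_i=W$.

Next we arrange that $\bar h_{i,j}|_W=\bar h_j|_W$ for all $j$ and large $i$. By Proposition~\ref{prop:structure}~i), a word of length $\ell$ in the maps $\bar h_{i,j}|_W$ and their inverses has trace in $q^{-\ell}\Z$. For each word, this trace therefore equals its limit for large $i$. These equalities are polynomial equations in the matrix entries, so by Hilbert's basis theorem finitely many of them imply all. Hence for large $i$ the tuples $(\bar h_{i,j}|_W)_j$ and $(\bar h_j|_W)_j$ define orthogonal representations of a free group with the same character. They are then conjugate by some $V_i\in O(W)$. Along a subsequence $V_i\to V$, where $V$ commutes with all $\bar h_j|_W$. Correcting by $V$, we may assume $V_i\to I$, and we conjugate once more.

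Every motion $h$ with $\bar hW=W$ is a product $h^W\times h^\perp$ of motions of $W$ and $W^\perp$. Both $\bar h$ and $h^\perp$ depend only on the coset $Wh$. For $h\in S^{(i)}\cap Wh_{i,j}$ define
\[
\sigma(h):=h^W\times h_j^\perp .
\]
Its linear part is $\bar h_j\in H$, and ii) holds for large $i$. Each of the finitely many equations $h_j^\perp h_{j'}^\perp=h_{j''}^\perp$ which fails in the limit also fails for the $h_{i,j}^\perp$ when $i$ is large. This gives i).
\end{proof}

\begin{lemma}\label{lem:deform}
For every $\eta\in(0,1/2]$ there are $r>0$ and a smooth map $f:\R^d\to\R^d$ such that
\begin{itemize}
\item[i)] $|Df\,Df^{\mathsf T}-I|\le\eta$ everywhere,
\item[ii)] for every motion $g$, the matrix $A(g,x):=Df(gx)\,\bar g\,Df(x)^{-1}$ lies in $H$ and is locally constant in $x$ on the open set where $\varrho(g,x)>2r$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sigma} with a small $\eta'$ and rescale to $r=1$. The set
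\[
\cM(x):=\{k\,|\,\varrho(k,x)\ge1,\ |kx|\le T\}
\]
is finite and non-empty, and $kg^{-1}\in S_r$ for $k,g\in\cM(x)$. For $k\in\cM(x)$ put
\[
\phi_k(x):=\mean_{g\in\cM(x)}\sigma(kg^{-1})gx .
\]
This is measurable in $x$, as only countably many motions are involved. Since motions commute with means, we have for $k,k'\in\cM(x)$
\begin{equation}\label{eq:charts}
|\phi_k(x)-kx|\le\eta',\qquad\phi_{k}(x)=\sigma(kk'^{-1})\phi_{k'}(x).
\end{equation}
If $\varrho(g,x)\ge1$, then $\cM(gx)g=\cM(x)$, and $\phi_k(gx)=\phi_{kg}(x)$ for $k\in\cM(gx)$.

For every $y$ choose an exact match $k_y$ on $B_3(y)$ which maps this ball into $B_{3L}$. Then $k_y\in\cM(x)$ for all $x\in B_2(y)$. The elements $\sigma(k_yk_{y'}^{-1})$ form a cocycle of constant transition functions for the cover of $\R^d$ by the balls $B_2(y)$. As $\R^d$ is simply connected, the associated flat bundle is trivial. So there are $b_y\in\R^d\rtimes H$ with $b_{y'}=b_y\sigma(k_yk_{y'}^{-1})$ whenever the two balls meet. By \eqref{eq:charts}, the formula $f_*:=b_y\phi_{k_y}$ on $B_2(y)$ defines a map on $\R^d$, and on $B_2(y)$ this map is within $\eta'$ of the motion $b_yk_y$.

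Let $\varrho(g,x)>1$, $x\in B_2(y)$ and $gx\in B_2(y')$. Then
\[
f_*(gx)=b_{y'}\phi_{k_{y'}g}(x)=g'f_*(x),\qquad g':=b_{y'}\,\sigma(k_{y'}gk_y^{-1})\,b_y^{-1}\in\R^d\rtimes H .
\]
By Lemma~\ref{lem:sigma}~i), $g'$ does not depend on the choice of $y$ and $y'$. Hence it is locally constant in $x$.

Let $f$ be the convolution of $f_*$ with a fixed smooth radial probability density supported in $B_1$. Then $Df(y)$ is within $\mathcal O(\eta')$ of the linear part of $b_yk_y$, which gives i). Near any $x$ with $\varrho(g,x)>2$ we still have $f\circ g=g'\circ f$, and ii) follows by differentiation.
\end{proof}

We use the following rigidity estimate \cite[Thm~3.1]{FJM}, which for small strain goes back to \cite{Jo}. For $d\ge2$, a ball $B$ and $f\in W^{1,2}(B,\R^d)$, there is $U\in SO(d)$ with $\|Df-U\|_{L^2(B)}\le C_d\|\dist(Df,SO(d))\|_{L^2(B)}$. If $f$ is smooth and $|Df\,Df^{\mathsf T}-I|\le\eta\le1/2$, then $\det Df$ has constant sign. So for every ball $B$
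\begin{equation}\label{eq:rigid}
\min_{U\in O(d)}\frac1{\vol(B)}\int_B|Df-U|^2\le C\eta^2,
\end{equation}
with $C$ depending on $d$ only. For $d=1$ this is trivial.

Let $f$ and $r$ be as in Lemma~\ref{lem:deform}, and let $t\ge2r$. A bounded continuous matrix field $F$ is a \emph{frame of range $t$}, and a bounded continuous field $u$ of symmetric matrices is a \emph{tensor of range $t$}, if, respectively,
\[
F(gx)=A(g,x)F(x)\bar g^{-1},\qquad u(gx)=A(g,x)u(x)A(g,x)^{-1}
\]
whenever $\varrho(g,x)>t$. Thus $Df$ is a frame of range $2r$, and for a frame $F$ the field $FF^{\mathsf T}$ is a tensor of the same range. Let $\Av_s$ denote averaging over balls of radius $s$. Since $A(g,\cdot)$ is locally constant, $\Av_s$ increases the range by at most $s$.

Split the symmetric matrices orthogonally as $V_0\oplus V_1$, where $V_0$ consists of those which commute with $H$. The components $u^0,u^1$ of a tensor are tensors of the same range. We measure the distance of $u$ from the constants in $V_0$ by the seminorm
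\[
[u]:=\max\Big\{\sup_{x,y}|u^0(x)-u^0(y)|,\ \sup_x|u^1(x)|\Big\}.
\]
Put $L_1:=L(T+1)$, and note that $K\ge2L_1+1$.

\begin{lemma}\label{lem:contract}
There are $\eta_0,s_0>0$ and $\gamma\in(0,1)$ such that the following holds for every $f$ as in Lemma~\ref{lem:deform} with $\eta\le\eta_0$. If $s\ge s_0$ is tame and $u$ is a tensor of range $s/2$, then $[\Av_{L_1s}u]\le\gamma[u]$.
\end{lemma}

\begin{proof}
We have $u^0(gx)=u^0(x)$ if $\varrho(g,x)>s/2$. Every ball of radius $L_1s$ contains the image of $B_s$ under an exact match. Hence it contains a ball of radius $s/2$ on which $u^0$ has the same mean as on $B_{s/2}$. So averaging multiplies the oscillation of $u^0$ by at most $1-(2L_1)^{-d}$.

Suppose that no such estimate holds for $\sup|u^1|$. Then there are maps $f_i$ with $\eta_i\to0$, tame $s_i\to\infty$, tensors $u_i$ of range $s_i/2$ with values in $V_1$ and $|u_i|\le1$, and balls $B^{(i)}$ of radius $L_1s_i$, such that the mean of $u_i$ over $B^{(i)}$ tends to some $v\in V_1$ with $|v|=1$. It follows that the mean of $|u_i-v|^2$ over $B^{(i)}$ tends to $0$. By \eqref{eq:rigid}, so does that of $|Df_i-U_i|^2$, for suitable $U_i\in O(d)$.

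Choose an exact match $k_i$ on $B_{(T+1)s_i}$ which maps this ball into $B^{(i)}$. Let $h\in S_{s_i}$, with $z$ as in the definition of $S_{s_i}$, and put $g:=k_ihk_i^{-1}$. Then $\varrho(g,k_iz)\ge s_i$. The ball $B_{s_i/2}(k_iz)$ and its image under $g$ lie in $B^{(i)}$ and fill a fixed proportion of it. On the former ball, $A(g,\cdot)$ is a constant $A\in H$. Averaging the transformation rules for $u_i$ and $Df_i$ over this ball gives
\[
AvA^{-1}=v+o(1),\qquad U_i\bar gU_i^{-1}=A+o(1),
\]
uniformly in $h$. Pass to a subsequence along which $U_i\bar k_i$ and $\bar S_{s_i}$ converge. The resulting limit group is conjugate to a subgroup of the stabiliser of $v$ in $H$. This stabiliser is proper, since $v\notin V_0$. We have contradicted \eqref{eq:minimal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orient}]
Take $f$ and $r$ from Lemma~\ref{lem:deform}, for a small $\eta\le\eta_0$ specified below. Take $(s_j)$ from Lemma~\ref{lem:tame}, dropping initial terms so that $s_1\ge\max\{s_0,4r\}$. Define
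\[
f_0:=f,\qquad f_j:=\Av_{L_1s_j}f_{j-1},\qquad F_j:=Df_j,\qquad u_j:=F_jF_j^{\mathsf T}.
\]
Then $F_j=\Av_{L_1s_j}F_{j-1}$, and by induction $F_j$ is a frame of range $s_{j+1}/2$. Put $e_j:=[u_j]$ and $w_j:=u_j^0(0)\in V_0$. We have $|u_j-w_j|\le2e_j$ everywhere, $e_0\le2\eta$ and $|w_0-I|\le\eta$.

Assume that $e_{j-1}\le1/8$ and $|w_{j-1}-I|\le1/2$. Applying \eqref{eq:rigid} to $w_{j-1}^{-1/2}f_{j-1}$ shows that for every ball $B$
\begin{equation}\label{eq:bmo}
\mean_B\big|F_{j-1}-\mean_BF_{j-1}\big|^2\le C_1e_{j-1}^2,
\end{equation}
where $C_1$ depends on $d$ only. For $B=B_{L_1s_j}(x)$ we have
\[
(\Av_{L_1s_j}u_{j-1})(x)-u_j(x)=\mean_B\big(F_{j-1}-F_j(x)\big)\big(F_{j-1}-F_j(x)\big)^{\mathsf T},
\]
and this has norm at most $C_1e_{j-1}^2$. With Lemma~\ref{lem:contract} we obtain
\[
e_j\le\gamma e_{j-1}+2C_1e_{j-1}^2,\qquad|w_j-w_{j-1}|\le e_{j-1}+C_1e_{j-1}^2 .
\]
Let $\gamma_1:=(1+\gamma)/2$. If $\eta$ is small enough in terms of $\gamma$ and $C_1$, induction shows that our assumption holds for all $j$ and that $e_j\le2\eta\gamma_1^j$. In particular, $w_j$ tends to a positive definite $w\in V_0$.

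By \eqref{eq:bmo}, the means of $F_{j-1}$ over two nested balls, whose radii differ by a factor of at most two, differ by $\mathcal O(\gamma_1^j)$. A chain of such balls gives
\[
|F_j(x)-F_j(y)|\le C\gamma_1^j\log(2+|x-y|).
\]
As $\log s_{j+1}=\mathcal O(j)$, this implies $\sup|F_{j+1}-F_j|=\mathcal O(j\gamma_1^j)$. So $F_j$ converges uniformly with error $\mathcal O(j\gamma_1^j)$, and the last display shows that the limit $F$ is constant. Since $FF^{\mathsf T}=w$, the matrix $U:=w^{-1/2}F$ is orthogonal.

Let $\varrho(g,x)\ge t$, where $s_{j+1}\le t<s_{j+2}$. The frame property of $F_j$ gives $F\bar g=A(g,x)F+\mathcal O(j\gamma_1^j)$. Since $w^{-1/2}$ commutes with $H$ and $\log t=\mathcal O(j)$, we get
\[
\dist(\bar g,U^{-1}HU)=\mathcal O(t^{-\alpha})
\]
for some $\alpha>0$. In particular, every limit group lies in $U^{-1}HU$. This applies to $H$ itself, and a comparison of dimensions and numbers of components yields $H=U^{-1}HU$.
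\end{proof}

\section{Unique Ergodicity under Finite Local Complexity}\label{sec:main}

We can now remove the condition on the rotations.

\begin{theorem}\label{thm:main}
Let $P\subset\R^d$ be linearly repetitive w.r.t.~$E(d)$. Then $(X_P,\R^d)$ is minimal and uniquely ergodic. Its invariant measure is also invariant under the group $H$ of Theorem~\ref{thm:orient}.
\end{theorem}

\begin{remark}
The set in Proposition~\ref{prop:layers} is covered by this theorem, but neither by \cite[Thm~5.4]{FR} nor by Theorem~\ref{thm:polylog}. We do not decide whether such sets exist in the plane.
\end{remark}

\begin{proof}
Minimality is Proposition~\ref{prop:orbit}~i). Take tame $r_i\to\infty$ which define $H$, and pass to a subsequence such that $\nu_{r_i}(0)$ tends to some $\mu$. For $h\in S_{r_i}$, with $z$ as in the definition of $S_{r_i}$, the estimates \eqref{eq:match} and \eqref{eq:slow} give
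\[
\bar h\mu=\bar h\nu_{r_i}(z)+o(1)=\nu_{r_i}(hz)+o(1)=\mu+o(1),
\]
uniformly in $h$. Hence $\mu$ is $H$-invariant.

Given any $x$, choose an exact match $g$ on $B_{r_i}(x)$ with $|gx|\le Lr_i$. By Theorem~\ref{thm:orient}, $\bar g$ is within $o(1)$ of $H$. Using \eqref{eq:match} and \eqref{eq:slow} again, we find
\[
\nu_{r_i}(x)=\bar g^{-1}\nu_{r_i}(gx)+o(1)=\bar g^{-1}\mu+o(1)=\mu+o(1),
\]
uniformly in $x$. By \eqref{eq:generic}, every ergodic measure on $X_P$ equals $\mu$.
\end{proof}

Our last statement collects the positive results and includes the intermediate groups. It contains both \cite[Thm~5.4]{FR} and \cite[Thm~5.6]{FR}.

\begin{theorem}\label{thm:all}
Let $P$ be almost linearly repetitive w.r.t.~$E(d)$. Assume that one of the following holds.
\begin{itemize}
\item[i)] $P$ has FLC w.r.t.~$E(d)$.
\item[ii)] For every $\eps>0$ there is $C$ with $R(t,\eps)=\mathcal O(t(\log t)^C)$.
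\end{itemize}
Then for every closed subgroup $G$ of $O(d)$, the hull $GX_P$ is minimal and uniquely ergodic w.r.t.~$\R^d\rtimes G$.
\end{theorem}

\begin{remark}
Through the structure--preserving prototile decorations of \cite[Section~6]{FR}, case i) applies to every tiling which admits such a decoration and is linearly repetitive w.r.t.~$E(d)$. Neither a substitution nor information on the tile orientations is required.
\end{remark}

\begin{proof}
By Remark~\ref{rem:flc} and Theorem~\ref{thm:main}, or by Theorem~\ref{thm:polylog}, the system $(X_P,\R^d)$ is minimal and has a unique invariant probability measure $\mu$. The hull $GX_P$ is the union of the $\R^d$-minimal sets $AX_P$ with $A\in G$, and $G$ permutes these transitively. This gives minimality. The $\R^d$-ergodic measures on $GX_P$ are the measures $A\mu$ with $A\in G$. A probability measure invariant under $\R^d\rtimes G$ is a mixture of these and equals its own average over $G$. So it is the Haar average of $\mu$ over $G$.
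\end{proof}

\end{document}
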